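\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\sprod}[1]{\langle #1\rangle}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\numberwithin{lem}{section}

\title{Exact Recovery of Two-Layer ReLU Networks Through $\ell_{1,2}$-Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many Gaussian samples are needed before the interpolating two-layer ReLU network of least weight norm coincides with the network that generated the data. Let the latter have $k$ well-conditioned neurons in $\R^d$, of which $k_0$ carry the less frequent output sign. We show that $kd\sqrt{1+k_0}$ samples are necessary and sufficient, up to powers of $\log k$. Networks with positive output weights are hence recovered from about as many samples as they have parameters, whereas balanced signs require about $k^{3/2}d$ samples. The proofs treat weight decay as an $\ell_{1,2}$-program for a column-sparse matrix and analyse its exact dual certificates.
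\end{abstract}

\section{Introduction}

Suppose that we are given points $x_1,\dots,x_n\in\R^d$ and labels $y_i=f_*(x_i)$, produced by an unknown \emph{teacher network}
\begin{align*}
f_*(x)=\sum_{j\in[k]}a_j\sprod{w_j,x}_+ .
\end{align*}
Here $[k]=\{1,\dots,k\}$, $t_+=\max(t,0)$, the $w_j$ are unit vectors and $a_j\neq0$. A common way to fit such data is to use a much wider network $\sum_\ell c_\ell\sprod{\theta_\ell,x}_+$ and to penalize $\frac12\sum_\ell(c_\ell^2+\norm{\theta_\ell}^2)$. This is known as \emph{weight decay}. We ask how large $n$ must be for the interpolating network with the smallest penalty to be the teacher itself.

Rescaling each neuron optimally turns the problem into
\begin{align}
\min\sum_\ell\abs{b_\ell}\quad\text{subject to}\quad\sum_\ell b_\ell\sprod{u_\ell,x_i}_+=y_i,\quad i\in[n], \tag{$\mathcal P_{1,2}$}
\end{align}
see (Neyshabur, Tomioka and Srebro 2015 \cite{NTS}). The minimum runs over all \emph{networks}, by which we mean finite lists $(b_\ell,u_\ell)$ with $b_\ell\ne0$ and $\norm{u_\ell}=1$. We call a network a \emph{copy of the teacher} if each $u_\ell$ equals some $w_j$, and the $b_\ell$ belonging to $w_j$ have the sign of $a_j$ and add up to $a_j$.

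The program can be lifted to a linear inverse problem (Pilanci and Ergen 2020 \cite{PE}). Introduce one column in $\R^d$ for each output sign and each activation pattern $(\one\{\sprod{u,x_i}\geq0\})_{i\in[n]}$, and store in it the sum of the corresponding vectors $\abs{b_\ell}u_\ell$. Each column ranges over a convex cone, the labels are linear in the resulting matrix, and the objective becomes the norm
\begin{align*}
\norm{U}_{1,2}=\sum_j\norm{U_j},
\end{align*}
where $U_j$ is the $j$-th column. The teacher corresponds to at most $k$ non-zero columns.

Sparse blind deconvolution and demixing lifts to a problem of the same form. For it, (Flinth 2018 \cite{Flinth}), building on (Ling and Strohmer 2015 \cite{LS}), proved that $\ell_{1,2}$-minimization needs only as many measurements as the active columns have entries, up to logarithms. The key is an \emph{exact dual certificate}, which equals the normalized columns on the support and is strictly feasible elsewhere. It controls the error off the support, which in turn controls the error on it. By analogy, one expects about $kd$ samples to suffice for networks. To our knowledge, neither this nor any other order in $k$ and $d$ has been established.

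We prove that the correct order, up to powers of $\log k$, is
\begin{align*}
kd\sqrt{1+k_0},\qquad k_0=\min\big(\#\{j:a_j>0\},\ \#\{j:a_j<0\}\big).
\end{align*}
The expected answer is thus right for teachers with one output sign, and wrong by a factor of about $\sqrt k$ for balanced ones.

The reason is that an inactive pattern can differ from an active one in a single sample, whereas in \cite{Flinth} the inactive measurement blocks are independent of the active ones. This forces a one-sided bound on each entry of a certificate, which yields our lower bound. For the upper bound, we construct exact certificates in Gauss space and then move them away from the hyperplanes $w_j^\perp$.

After a review of earlier results, Section \ref{sec:main} states the model and the theorems and outlines the argument. Section \ref{sec:proofs} contains the remaining proofs.

\subsection{Related work}

Two papers are closest to ours. (Akiyama and Suzuki 2021 \cite{AS}) use a dual certificate to show that the regularized solution identifies a teacher with orthogonal neurons and positive output weights, once $n$ exceeds a polynomial in $k$ and $d$. (Wang, Hua, Cand\`es and Pilanci 2022 \cite{WHCP}) derive a deterministic ``neural isometry'' condition from the least-squares certificate of the lifted program. They locate a phase transition for planted linear models, and study several planted ReLU neurons in special configurations and by experiments. Approximate alignment with a single teacher neuron was recently considered in (Araya, Kutyniok, Li, Maly and Singh 2026 \cite{AKLMS}).

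Norm-based generalization bounds (Bach 2017 \cite{Bach}) give a small prediction error, but not exact recovery. If the width $k$ is known, tensor initialization followed by local descent works with a number of samples nearly linear in $d$ and polynomial in $k$ (Zhong, Song, Jain, Bartlett and Dhillon 2017 \cite{ZSJBD}); this is a different estimator. For the quadratic activation, weight decay is nuclear norm minimization, and an order of $kd$ samples suffices for all signs (Kueng, Rauhut and Terstiege 2017 \cite{KRT}). The theory of (Poon, Keriven and Peyr\'e 2023 \cite{PKP}) requires features that are smooth in the parameter, which excludes the ReLU.

We borrow several devices. The distinction between near and far atoms comes from super-resolution (Cand\`es and Fernandez-Granda 2014 \cite{CFG}). Expanding the residual around the teacher neurons and testing it with Hermite polynomials was done for the population loss in (Zhou, Ge and Jin 2021 \cite{ZGJ}; Zhou and Ge 2024 \cite{ZG}). Our passage to finite samples is in the spirit of (Mendelson 2015 \cite{Men}).

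\section{Main Result}\label{sec:main}

We write $W=(w_1,\dots,w_k)\in\R^{d\times k}$ and $s_j=\sign a_j$, and make the following assumptions.
\begin{enumerate}[(a)]
\item \textbf{$x$-statistics.} The $x_i$ are independent standard Gaussian vectors in $\R^d$.
\item \textbf{Conditioning.} $\kappa^{-2}I\preceq W^TW\preceq\kappa^2I$ for some $\kappa\geq1$. In particular, $k\leq d$.
\item \textbf{Signs.} Exactly $k_0\le k/2$ of the $a_j$ are negative.
\end{enumerate}
Assumption (c) is no restriction, since we may replace $f_*$ by $-f_*$. Assumption (b) covers orthonormal neurons and, with high probability, up to $d/2$ uniformly random ones. The sizes $\abs{a_j}$ are arbitrary. All constants, including those hidden in $\lesssim$, depend only on $\kappa$.

\begin{theo}\label{th:upper}
There are constants $C$ and $A$ such that the following holds. Assume (a) to (c) and
\begin{align}\label{eq:n}
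n\geq C\,kd\sqrt{1+k_0}\,\log^A(ek).
\end{align}
Then, with probability at least $1-e^{-d}$, the solutions of $\mathcal P_{1,2}$ are exactly the copies of the teacher.

On the same event, recovery is robust. If $\frac1n\sum_i\abs{y_i-f_*(x_i)}\leq\sigma$, then every network $f$ minimizing $\sum_\ell\abs{b_\ell}$ subject to $\frac1n\sum_i\abs{y_i-f(x_i)}\leq\sigma$ obeys
\begin{align*}
\E_x\abs{f(x)-f_*(x)}\leq C\sqrt{1+k_0}\,\log^A(ek)\,\sigma,\qquad x\sim N(0,I).
\end{align*}
\end{theo}

\begin{theo}\label{th:lower}
There are constants $c,C>0$ such that the following holds. Assume (a) to (c) and
\begin{align*}
n\leq c\,kd\sqrt{1+k_0}\,\log^{-3/2}(ek).
\end{align*}
Then, with probability at least $1-C/d$, the teacher is not a solution of $\mathcal P_{1,2}$. If $k_0\geq k/4$ and $k\leq d/\log^3d$, the same is true for all $n\leq c\,k^{3/2}d$.
\end{theo}

\begin{rem}
Compared with \cite{AS}, Theorem \ref{th:upper} needs neither orthogonality nor positivity, and its sample size is optimal up to powers of $\log k$. No $\log d$ appears in \eqref{eq:n}, so for fixed $k$ the threshold has order exactly $d$. We do not determine the power of $\log k$. The theorems concern global minimizers and make no claim about the time needed to compute them.
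\end{rem}

\subsection{Outline of the proof}

Throughout, $x$ is a standard Gaussian vector, and $L^r$-norms of functions refer to its law. We put $z_j=\sprod{w_j,x}$, $\varepsilon_j=\sign z_j$ and $z_{ij}=\sprod{w_j,x_i}$. The orthogonal projection onto a subspace $V$ is $P_V$. Let
\begin{align*}
M=\sqrt{1+k_0},\qquad\eta=M/\sqrt k\leq1,\qquad R=\lceil8\kappa^3\rceil,\qquad D=2R+2 .
\end{align*}
We will discount points within distance $\tau$ of a teacher hyperplane, using
\begin{align*}
\tau=\frac{c_1}{k\log^{D/2}(ek)},\qquad\omega(x)=\min\Big(1,\min_{j}\frac{\abs{z_j}}{\tau}\Big),\qquad\norm{F}_\omega=\E\,\omega\abs{F}.
\end{align*}
Put $p=8\log(1/\tau)$. As $c_1\to0$, the number $k\tau p^{D/2}$ tends to zero uniformly in $k$. We choose $c_1\leq1/(e\kappa)$ so that
\begin{align}\label{eq:tau}
k\tau p^{D/2}\leq c_0
\end{align}
for a sufficiently small constant $c_0\leq1$. The implicit constants in the lemmas do not depend on $c_0$ or $c_1$.

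\paragraph{Expanding the error.} For $v\perp w_j$ and $h\geq0$, define
\begin{align*}
\rho^h_{j,v}(x)=2\big(-\varepsilon_j\sprod{v,x}-\abs{z_j}-h\big)_+,\qquad\rho_{j,v}=\rho_{j,v}^0,\qquad\bar\rho_{j,v}=\frac1\tau\int_0^\tau\rho^h_{j,v}\,dh .
\end{align*}
These are even functions of $x$, and $\abs{\sprod{w_j+v,x}}=\varepsilon_j\sprod{w_j+v,x}+\rho_{j,v}(x)$.

Let $f$ be a network and $F=2(f-f_*)$. Since $2t_+=t+\abs t$,
\begin{align*}
F=\sprod{\beta,x}+\sum_\ell b_\ell\abs{\sprod{u_\ell,x}}-\sum_ja_j\abs{z_j},\qquad\beta=\sum_\ell b_\ell u_\ell-\sum_ja_jw_j .
\end{align*}
Let $j(\ell)$ maximize $\abs{\sprod{w_j,u_\ell}}$, and let $\alpha_\ell$ be the maximum. We call $\ell$ \emph{near} if $\alpha_\ell^2\geq\frac12$ and $\sign b_\ell=s_{j(\ell)}$, and \emph{far} otherwise. For near $\ell$, write $u_\ell=\pm\alpha_\ell(w_{j(\ell)}+v_\ell)$ with $v_\ell\perp w_{j(\ell)}$, and put
\begin{align*}
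\delta_\ell=\norm{v_\ell}\leq1,\qquad\mu_\ell=\alpha_\ell\abs{b_\ell},\qquad\rho_\ell=\rho_{j(\ell),v_\ell}.
\end{align*}
With $U_j=\sum_{\ell\ \near,\,j(\ell)=j}s_j\mu_\ell(w_j+v_\ell)-a_jw_j$, we obtain
\begin{align}\label{eq:exp}
F=\sprod{\beta,x}+\sum_j\varepsilon_j\sprod{U_j,x}+\sum_{\far}b_\ell\abs{\sprod{u_\ell,x}}+\sum_{\near}s_{j(\ell)}\mu_\ell\rho_\ell .
\end{align}
The matrix $U$ plays the role of the error on the support. Let $\bar F$ be the right side of \eqref{eq:exp} with every $\rho_\ell$ replaced by $\bar\rho_\ell$. With $\psi(\delta)=\min(\delta^3/\tau,\sqrt\tau\,\delta^{3/2})$, we measure the error by
\begin{gather*}
\nu=\sum_{\far}\abs{b_\ell}+\sum_{\near}\mu_\ell\delta_\ell^2,\qquad\nu_0=\sum_{\near,\ \delta_\ell\leq\tau}\mu_\ell\delta_\ell^2,\qquad\Psi=\sum_{\near}\mu_\ell\psi(\delta_\ell),\\
Z=\norm\beta+\norm U_{1,2}+\nu,\qquad Y=\frac Z{\sqrt k}+\frac{\nu_0}M+\Psi .
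\end{gather*}

\paragraph{The lemmas.} The core of the argument is an inequality that does not involve the samples.

\begin{lem}\label{lem:det}
If $\sum_\ell\abs{b_\ell}\leq\sum_j\abs{a_j}$, then $Y\lesssim p^{D/2}\norm F_\omega$.
\end{lem}

We prove it by testing $\bar F$ against suitable functions. Two of them are exact certificates.

\begin{lem}\label{lem:cert}
\begin{enumerate}[(i)]
\item There is an even polynomial $g_0$ of degree at most $D$ with $\norm{g_0}_{L^2}\lesssim M$ and $\E[g_0\varepsilon_jx]=s_jw_j$ for all $j$, such that $q(u)=\E[g_0\abs{\sprod{u,x}}]$ has the following property. If $\norm u=1$ and $j$ maximizes $\abs{\sprod{w_j,u}}$, then
\begin{align*}
\abs{q(u)}\leq1-\tfrac\eta4\big(1-\sprod{w_j,u}^2\big),\qquad1+s_jq(u)\geq\tfrac{3\eta}4 .
\end{align*}
\item For all vectors $\widehat U_1,\dots,\widehat U_k$ of norm at most one, there is an even polynomial $g_1$ of degree at most $4$ with $\norm{g_1}_{L^2}\lesssim\sqrt k$ and $\E[g_1\varepsilon_jx]=\widehat U_j$ for all $j$.
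\item For $g\in\{g_0,g_1\}$ and $\dim V\leq2$, we have $\abs{\E[g\mid P_Vx]}\lesssim e^{\norm{P_Vx}^2/4}$.
\end{enumerate}
\end{lem}

A further test function is concentrated around the hyperplanes and detects small rotations of the neurons.

\begin{lem}\label{lem:barrier}
There is a function $g_2$ with $\norm{g_2}_{L^p}\lesssim p$ such that $\Psi\lesssim\abs{\E[g_2\bar F]}+\sqrt{\tau p}\,Z$ for every network.
\end{lem}

These functions do not vanish on the hyperplanes, while $\omega$ does. The next lemma bridges the difference.

\begin{lem}\label{lem:shift}
For every network and every $g\in L^p$,
\begin{align*}
\abs{\E[g\bar F]}\lesssim\norm g_{L^p}\big(\norm F_\omega+\tau\sqrt k\,Z\big).
\end{align*}
\end{lem}

The samples enter only through the following estimate.

\begin{lem}\label{lem:sample}
Let $n\geq Md/\tau$. With probability at least $1-e^{-d}$, every network obeys
\begin{align*}
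\Big\vert\frac1n\sum_i\omega(x_i)\abs{F(x_i)}-\norm F_\omega\Big\vert\lesssim\Big(p^{5/2}\sqrt{\frac{Md}{n\tau}}+\tau\Big)Y .
\end{align*}
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Take $A=3D/2+5$. By \eqref{eq:tau} and \eqref{eq:n}, the number $p^{D/2}(p^{5/2}\sqrt{Md/(n\tau)}+\tau)$ is as small as we wish if first $c_0$ is chosen small and then $C$ large. On the event of Lemma \ref{lem:sample}, Lemma \ref{lem:det} therefore gives
\begin{align}\label{eq:final}
\norm F_\omega\leq\frac2n\sum_i\abs{F(x_i)}\qquad\text{whenever }\sum_\ell\abs{b_\ell}\leq\sum_j\abs{a_j}.
\end{align}
If such a network interpolates the teacher, then $\norm F_\omega=0$ and hence $Y=0$. From $\nu=0$ we see that all $\ell$ are near and $u_\ell=\pm w_{j(\ell)}$. From $U=0$ we get $\sum_{j(\ell)=j}b_\ell=a_j$. Finally,
\begin{align*}
0=\beta=-2\sum_j\Big(\sum_{u_\ell=-w_j}b_\ell\Big)w_j .
\end{align*}
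The $w_j$ are linearly independent, and the terms of each inner sum have the same sign. The inner sums are thus empty, and the network is a copy of the teacher. All copies have the same objective value, so the first claim follows.

In the noisy case the teacher is feasible, so \eqref{eq:final} gives $\norm F_\omega\leq8\sigma$. Lemma \ref{lem:shift} with $g=\sign\bar F$ yields $\E\abs{\bar F}\lesssim\norm F_\omega+k\tau Y\lesssim\sigma$. By \eqref{eq:bump} below, $\E\abs{F-\bar F}\lesssim\nu_0+\Psi\leq MY\lesssim Mp^{D/2}\sigma$.
\end{proof}

For the lower bound, call $\lambda\in\R^n$ a \emph{sample certificate} if $q_\lambda(u)=\sum_i\lambda_i\sprod{u,x_i}_+$ satisfies $\abs{q_\lambda(u)}\leq\norm u$ for all $u$, and $q_\lambda(w_j)=s_j$ for all $j$. Theorem \ref{th:lower} will be deduced from the following restriction.

\begin{lem}\label{lem:flip}
Let $d\geq2$ and $n\leq d^3$. With probability at least $1-C/d$, every sample certificate satisfies
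\begin{align*}
s_j\lambda_i\leq C\frac{\abs{z_{ij}}}d\qquad\text{for all }(i,j)\text{ with }\abs{z_{ij}}\leq\frac{d^{3/2}}{Cn\sqrt{\log d}} .
\end{align*}
\end{lem}

\section{Proofs}\label{sec:proofs}

Let $\tilde w_j$ be the columns of $\widetilde W=W(W^TW)^{-1}$. Then $\norm{\widetilde W}\leq\kappa$, $\sprod{\tilde w_j,w_j}=1$, and $\sprod{\tilde w_j,w_m}=0$ for $m\neq j$. The vector $e_j=\tilde w_j-w_j$ is orthogonal to $w_j$ and has norm at most $\kappa$.

\subsection{Technical Tools from Gaussian Analysis}

Besides Gaussian concentration and standard bounds for binomial variables and norms of Gaussian matrices, we use the following facts.
\begin{enumerate}[(T1)]
\item \emph{Wick polynomials} (Janson 1997 \cite{Janson}). A symmetric $m$-linear form $\Theta$ defines a polynomial $H_\Theta$ in the $m$-th Wiener chaos, with $\norm{H_\Theta}_{L^2}^2=m!\norm\Theta_F^2$ and $\E[H_\Theta\mid P_Vx]=H_{\Theta\circ P_V}$. If $V$ is spanned by a unit vector $u$, the latter equals $\Theta(u,\dots,u)\mathrm{He}_m(\sprod{u,x})$. Polynomials of degree at most $m$ satisfy $\norm g_{L^r}\leq r^{m/2}\norm g_{L^2}$ for $r\geq2$.
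\item \emph{Cram\'er's inequality} (Abramowitz and Stegun 1964 \cite[22.14.17]{AbSt}). The normalized Hermite polynomials $h_m=\mathrm{He}_m/\sqrt{m!}$ obey $\abs{h_m(t)}\leq1.09\,e^{t^2/4}$.
\item \emph{Gaussian H\"older inequality} (Chen, Dafnis and Paouris 2015 \cite[Theorem 1]{CDP}). If a centered Gaussian vector $(z_j)$ has unit variances and covariance at most $\kappa^2I$, then $\E\prod_jf_j(z_j)\leq\prod_j\norm{f_j}_{L^{\kappa^2}}$ for all $f_j\geq0$.
\item \emph{Symmetrization and contraction} (Ledoux and Talagrand 1991 \cite[Lemma 6.3, Theorem 4.12]{LT}). Let $\xi_i$ be independent random signs and $r\geq1$. The $L^r$-norm of $\sup_G\abs{\sum_i(G(x_i)-\E G)}$ is at most twice that of $\sup_G\abs{\sum_i\xi_iG(x_i)}$. If the $\phi_i$ are $1$-Lipschitz with $\phi_i(0)=0$ and $T\subseteq\R^n$ is bounded, the $L^r$-norm of $\sup_{t\in T}\abs{\sum_i\xi_i\phi_i(t_i)}$ is at most twice that of $\sup_{t\in T}\abs{\sum_i\xi_it_i}$.
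\item \emph{Sudakov--Fernique inequality} (Adler and Taylor 2007 \cite[Theorem 2.2.3]{AT}). Of two bounded Gaussian processes with the same mean function, one whose increments all have smaller variance has the smaller expected supremum.
\end{enumerate}

We also need some estimates for $\rho=\rho_{j,v}$ with $0<\delta=\norm v\leq1$. The variable $t=\sprod{v,x}/\delta$ is standard normal and independent of $z_j$. Both $\rho$ and $\bar\rho$ vanish unless $\abs{z_j}\leq\delta\abs t$, and
\begin{align*}
0\leq\bar\rho\leq\rho\leq2\delta\abs t,\qquad\rho-\bar\rho\leq2\tau,\qquad\bar\rho\leq\delta\abs t\rho/\tau .
\end{align*}
Let $\Gamma=e^{(z_j^2+t^2)/4}$. Integrating first over $z_j$, we find
\begin{align}\label{eq:bump}
\E\,\Gamma\rho\lesssim\delta^2,\qquad\E\,\Gamma(\rho-\bar\rho)\lesssim\tau\delta,\qquad\E\,\Gamma\bar\rho\lesssim\frac{\delta^3}\tau,\qquad\norm{\bar\rho}_{L^2}\lesssim\frac{\delta^2}{\sqrt\tau}.
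\end{align}

\subsection{The Dual Certificates}

\begin{proof}[Proof of Lemma \ref{lem:cert}]
Define homogeneous polynomials of degree $D$ by
\begin{align*}
\varphi_j(u)=\sprod{\tilde w_j,u}^2\sprod{w_j-e_j/R,\,u}^{2R}\geq0 .
\end{align*}
Then $\varphi_j(w_j)=1$ and $\varphi_j(w_m)=0$ for $m\neq j$. Let $\norm u=1$, let $j$ maximize $\abs{\sprod{w_j,u}}$, and put $\alpha=\sprod{w_j,u}$, $\zeta=1-\alpha^2$ and $y=\sprod{e_j,u}$. We have $y^2\leq\kappa^2\zeta$. The inequality between the arithmetic and geometric means gives
\begin{align*}
\varphi_j(u)\leq\Big(\frac{(\alpha+y)^2+R(\alpha-y/R)^2}{R+1}\Big)^{R+1}=\Big(\alpha^2+\frac{y^2}R\Big)^{R+1}\leq1-\frac\zeta2 .
\end{align*}
For $m\neq j$, assumption (b) gives $\abs{\sprod{w_j,w_m}}\leq1-\kappa^{-2}$. Hence $2\sprod{w_m,u}^2\leq\alpha^2+\sprod{w_m,u}^2\leq2-\kappa^{-2}$, and so $\abs{\sprod{w_m-e_m/R,u}}\leq1-1/(8\kappa^2)$. Since $\sprod{\tilde w_m,u}=\sprod{\tilde w_m,u-\alpha w_j}$, we obtain
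\begin{align*}
\sum_{m\neq j}\varphi_m(u)\leq\kappa^2\zeta\,e^{-R/(4\kappa^2)}\leq\kappa^2e^{-2\kappa}\zeta\leq\frac\zeta4 .
\end{align*}
In particular, $\varphi_0(u):=1-\sum_{m\in[k]}\varphi_m(u)\geq\zeta/4$.

For even $m\ge2$ and standard normal $t$, the number $\gamma_m=\E\abs t\mathrm{He}_m(t)=\sqrt{2/\pi}\,\mathrm{He}_{m-2}(0)$ is non-zero. Let $\Theta_0$ be the symmetric form with $\Theta_0(u,\dots,u)=\sum_j(s_j-1+\eta)\varphi_j(u)$, and set
\begin{align*}
g_0=(1-\eta)\sqrt{\pi/2}+H_{\Theta_0}/\gamma_D .
\end{align*}
By (T1), $q=\sum_{m\in[k]}s_m\varphi_m+(1-\eta)\varphi_0$ on the unit sphere. Therefore $\abs q\leq1-\eta\varphi_0$, and
\begin{align*}
1+s_jq\geq2\varphi_j+\eta\varphi_0\geq\eta(\varphi_j+\varphi_0)\geq3\eta/4 .
\end{align*}
The function $\norm u-s_jq(u)$ is non-negative on $\R^d$ and vanishes at $w_j$. Its gradient there is zero, which means that $\E[g_0\varepsilon_jx]=s_jw_j$.

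A tensor $\sum_j\tilde w_j\otimes S_j$ has Frobenius norm at most $\kappa(\sum_j\norm{S_j}_F^2)^{1/2}$, and symmetrizing does not increase this norm. Thus $\norm{g_0}_{L^2}^2\lesssim1+\eta^2k+k_0\lesssim M^2$, which proves (i).

For (ii), put $r_j=\widehat U_j-3\sprod{\widehat U_j,w_j}e_j$. Let $\Theta_1(u,u,u,u)=\sum_j\sprod{\tilde w_j,u}^3\sprod{r_j,u}$ and $g_1=H_{\Theta_1}/\gamma_4$. The same tensor bound gives $\norm{g_1}_{L^2}\lesssim\sqrt k$. Differentiating $\E[g_1\abs{\sprod{u,x}}]=\Theta_1(u,u,u,u)/\norm u^3$ at $w_j$ gives
\begin{align*}
\E[g_1\varepsilon_jx]=r_j+3\sprod{r_j,w_j}e_j=\widehat U_j .
\end{align*}

Finally, $\Theta_0(u,\dots,u)$ and $\Theta_1(u,u,u,u)$ are bounded by a constant on the unit sphere. By polarization, the restrictions of these forms to $V$ have bounded coefficients. Hence (T1) gives $\abs{\E[g\mid P_Vx]}\lesssim(1+\norm{P_Vx})^D$, and (iii) follows.
\end{proof}

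\begin{proof}[Proof of Lemma \ref{lem:barrier}]
Define
\begin{align*}
\chi_0(z)=\sqrt{\frac\tau{\tau+\abs z}},\qquad\chi=\chi_0-\E\chi_0(z_1),\qquad g_2=\sum_js_j\chi(z_j).
\end{align*}
The function $\chi$ is even and centered, $\abs\chi\leq1$, and $\norm\chi_{L^2}\leq\norm{\chi_0}_{L^2}\lesssim\sqrt{\tau p}$. Hence $\E e^{\pm\kappa^2\chi}\leq1+C\tau p$. By (T3) and \eqref{eq:tau}, $\E e^{\pm g_2}\lesssim1$, so that $\norm{g_2}_{L^p}\lesssim p$.

The Hermite expansion $\chi=\sum_N\hat\chi_Nh_N$ starts at $N=2$. Let $\dim V\leq2$ and $r_m=\norm{P_Vw_m}$, so that $\sum_mr_m^2\leq2\kappa^2$. By (T1),
\begin{align}\label{eq:mehler}
\E[\chi(z_m)\mid P_Vx]=\sum_{N\geq2}\hat\chi_Nr_m^Nh_N\big(\sprod{P_Vw_m,x}/r_m\big),
\end{align}
which is read as zero if $r_m=0$. This function has $L^2$-norm at most $r_m^2\norm\chi_{L^2}$. Consequently, $\abs{\E[g_2G]}\lesssim\sqrt{\tau p}\,\norm G_{L^2}$ for every function $G$ of $P_Vx$. Applying this term by term, we see that the first three parts of \eqref{eq:exp} contribute $O(\sqrt{\tau p}\,Z)$ to $\E[g_2\bar F]$. It remains to show, for $\rho=\rho_{j,v}$ and $0<\delta=\norm v\leq1$, that
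\begin{align}\label{eq:push}
s_j\E[g_2\bar\rho]\geq c\psi(\delta)-C\sqrt{\tau p}\,\delta^2 .
\end{align}

We begin with the $j$-th term of $g_2$. The event $\{\abs{z_j}\leq\delta/4,\ -\varepsilon_j\sprod{v,x}\geq\delta\}$ has probability $\gtrsim\delta$. On it, $\bar\rho\gtrsim\delta\min(1,\delta/\tau)$ and $\chi_0(z_j)\gtrsim\min(1,\sqrt{\tau/\delta})$. Hence $\E[\chi_0(z_j)\bar\rho]\gtrsim\psi(\delta)$. By \eqref{eq:bump}, centering costs $O(\sqrt{\tau p}\,\delta^2)$.

Now let $m\neq j$ and $V=\mathrm{span}(w_j,v)$. If $r_m^2\leq\frac12$, then (T2) bounds \eqref{eq:mehler} pointwise by $Cr_m^2\sqrt{\tau p}\,\Gamma$. By \eqref{eq:bump}, these indices together contribute $O(\sqrt{\tau p}\,\delta^2)$.

At most $4\kappa^2$ indices remain. The variance of $z_j$ given $z_m$ is at least $\kappa^{-2}$. By Bayes' formula, the density of $z_m$ given $z_j$ is thus at most $\kappa e^{z_j^2/2}$ times the standard normal density. Therefore
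\begin{align*}
\E[\chi(z_m)^2\mid z_j]\lesssim\tau p\,e^{z_j^2/2},\qquad\text{while}\qquad\E[\rho^2\mid z_j]\lesssim\delta^2e^{-z_j^2/(4\delta^2)} .
\end{align*}
Conditional Cauchy--Schwarz and integration over $z_j$ give $\E[\abs{\chi(z_m)}\rho]\lesssim\sqrt{\tau p}\,\delta^2$. This proves \eqref{eq:push}.
\end{proof}

\subsection{Lemmas \ref{lem:shift} and \ref{lem:det}}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
For $0\leq h\leq\tau$, define
\begin{align*}
T_hx=x+h\sum_j\varepsilon_j\tilde w_j .
\end{align*}
This map preserves all signs $\varepsilon_j$ and increases each $\abs{z_j}$ by $h$. It is a translation on each region of constant signs. Up to null sets, it is therefore a volume preserving bijection from $\R^d$ onto $\{\min_j\abs{z_j}>h\}$. Moreover, $\norm{T_hx-x}\leq\kappa\tau\sqrt k\leq1$.

Replacing $x$ by $T_hx$ changes the first three parts of \eqref{eq:exp} by at most $\kappa\tau\sqrt k\,Z$. For the last part, with $\delta=\norm v$,
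\begin{align*}
\abs{\rho_{j,v}(T_hx)-\rho^h_{j,v}(x)}\leq2\kappa\tau\sqrt k\,\delta\,\one\{\abs{z_j}\leq\abs{\sprod{v,x}}+\delta\},
\end{align*}
and the right side has expectation $O(\tau\sqrt k\,\delta^2)$. Hence
\begin{align}\label{eq:compare}
\E\Big\vert\bar F(x)-\frac1\tau\int_0^\tau F(T_hx)\,dh\Big\vert\lesssim\tau\sqrt k\,Z .
\end{align}

Let $\Omega$ be the set where $\abs g\leq e\norm g_{L^p}$ and the projection of $x$ onto the range of $W$ has norm at most $\sqrt k+\sqrt{2p}$. Its complement has probability at most $2e^{-p}=2\tau^8$. On $\Omega$ we have $\norm{T_hx}^2-\norm x^2\lesssim k\tau\sqrt p\leq1$, so the Gaussian density at $x$ is at most a constant times the density at $T_hx$. A change of variables yields
\begin{align*}
\frac1\tau\int_0^\tau\E\big[\one_\Omega\abs{F(T_hx)}\big]dh\lesssim\frac1\tau\int_0^\tau\E\big[\abs F\one\{\min_j\abs{z_j}>h\}\big]dh=\norm F_\omega .
\end{align*}
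Together with \eqref{eq:compare}, this bounds $\E[\one_\Omega\abs{g\bar F}]$ as claimed. On the complement we use $\norm{\bar F}_{L^2}\lesssim Z/\sqrt\tau$, which follows from \eqref{eq:bump}. H\"older's inequality gives
\begin{align*}
\E[\one_{\Omega^c}\abs{g\bar F}]\leq(2\tau^8)^{1/4}\norm g_{L^4}\norm{\bar F}_{L^2}\lesssim\tau^{3/2}\norm g_{L^p}Z ,
\end{align*}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:det}]
Put $\Xi=\norm F_\omega+\tau\sqrt k\,Z$. We have $\sum_js_j\sprod{U_j,w_j}=\sum_\near\mu_\ell-\sum_j\abs{a_j}$, and $\abs{b_\ell}=\mu_\ell\sqrt{1+\delta_\ell^2}$ for near $\ell$. Since $g_0$ is even and $\E[g_0\varepsilon_jx]=s_jw_j$, the hypothesis implies
\begin{align*}
-\E[g_0\bar F]\geq\sum_\far\big(\abs{b_\ell}-b_\ell q(u_\ell)\big)+\sum_\near\mu_\ell\Big(\sqrt{1+\delta_\ell^2}-1-s_{j(\ell)}\E[g_0\bar\rho_\ell]\Big).
\end{align*}
By Lemma \ref{lem:cert}(i), each far term is at least $\eta\abs{b_\ell}/8$. Consider the bracket of a near term, and drop the index $\ell$.

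If $\delta\leq\tau$, then Lemma \ref{lem:cert}(iii) and \eqref{eq:bump} give $\abs{\E[g_0\bar\rho]}\lesssim\delta^3/\tau=\psi(\delta)$. The bracket is then at least $\delta^2/3-C\psi(\delta)$.

If $\delta>\tau$, they give $\abs{\E[g_0(\rho-\bar\rho)]}\lesssim\tau\delta\leq\psi(\delta)$. Also, by Lemma \ref{lem:cert}(i),
\begin{align*}
\sqrt{1+\delta^2}-1-s_j\E[g_0\rho]=\norm{w_j+v}-s_jq(w_j+v)\geq\frac{\eta\delta^2}{4\sqrt{1+\delta^2}} .
\end{align*}
The bracket is then at least $\eta\delta^2/6-C\psi(\delta)$.

Summing up, $\eta\nu+\nu_0\lesssim\abs{\E[g_0\bar F]}+\Psi$. We divide by $M\geq1$ and apply Lemma \ref{lem:shift} with $\norm{g_0}_{L^p}\lesssim p^{D/2}M$. This gives
\begin{align}\label{eq:one}
\frac\nu{\sqrt k}+\frac{\nu_0}M\lesssim p^{D/2}\Xi+\Psi .
\end{align}
Lemmas \ref{lem:barrier} and \ref{lem:shift} give
\begin{align}\label{eq:two}
\Psi\lesssim p\,\Xi+\sqrt{\tau p}\,Z .
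\end{align}
Next, take $\widehat U_j=U_j/\norm{U_j}$ in Lemma \ref{lem:cert}(ii), with $\widehat U_j=0$ if $U_j=0$. Part (iii) and \eqref{eq:bump} show that $\E[g_1\bar F]\geq\norm U_{1,2}-C\nu$. By parity, $\E[\sprod{u,x}\bar F]=\sprod{u,\beta}$ for all $u$. Lemma \ref{lem:shift} thus yields
\begin{align}\label{eq:three}
\norm\beta+\norm U_{1,2}\lesssim\sqrt k\,p^2\Xi+\nu .
\end{align}
Combining \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} with $Z\leq\sqrt k\,Y$, we arrive at
\begin{align*}
Y\lesssim p^{D/2}\norm F_\omega+\big(k\tau p^{D/2}+\sqrt{k\tau p}\big)Y .
\end{align*}
For small $c_0$ in \eqref{eq:tau}, the last term is absorbed by the left side.
\end{proof}

\subsection{Passing to the Samples}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
Write $\omega_i=\omega(x_i)$ and $r=pd$. Since $k\leq e^p$, a maximum over $O(k)$ random variables costs only a constant factor in $L^r$. Define
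\begin{align*}
\Delta(\delta)=\psi(\delta)+\min(\delta,\tau)^2/M .
\end{align*}
This function is increasing, $\Delta(2\delta)\leq8\Delta(\delta)$, and $\sum_\near\mu_\ell\Delta(\delta_\ell)\leq2Y$. Let
\begin{align*}
S_1=\sup_G\Big\vert\frac1n\sum_i\xi_i\omega_iG(x_i)\Big\vert,\qquad S_2=\max_j\sup_{\substack{v\perp w_j\\0<\norm v\leq1}}\frac{\abs{\frac1n\sum_i\xi_i\omega_i\rho_{j,v}(x_i)}}{\Delta(\norm v)},
\end{align*}
where $G$ runs over the functions $\sprod{u,x}$, $\abs{\sprod{u,x}}$ and $\varepsilon_j\sprod{u,x}$ with $\norm u\leq1$. If $Y=0$, then $F=0$ and there is nothing to prove. Apply both parts of (T4) to the functions $\omega\abs F/Y$ with $Y>0$, and insert \eqref{eq:exp}. The supremum of their deviations from the mean then has $L^r$-norm $\lesssim\sqrt k\norm{S_1}_{L^r}+\norm{S_2}_{L^r}$. By Markov's inequality and $r\geq d$, it suffices to bound this sum by the factor in the lemma.

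Contraction compares $S_1$ with $\norm{\frac1n\sum_i\xi_ix_i}$. Hence $\sqrt k\norm{S_1}_{L^r}\lesssim\sqrt{kpd/n}\leq\sqrt{pd/(n\tau)}$.

To treat $S_2$, assign to $v$ the smallest scale $\delta\in\{2^md/n:m\geq0\}$ with $\norm v\leq\delta$. We split the sum according to whether $i$ belongs to
\begin{align*}
I=I_{j,\delta}=\{i:\abs{z_{ij}}\leq3\sqrt p\,\delta\}.
\end{align*}
Since $\abs I$ is binomial and $n\delta\geq d$, its $L^r$-norm is $\lesssim pn\delta$. Given $I$, the components $x_i^\perp$ of the $x_i$ orthogonal to $w_j$ are independent standard Gaussians. We will also use
\begin{align}\label{eq:pointwise}
\omega\rho_{j,v}\leq2\min\big(\sprod{v,x}^2/\tau,\ \abs{\sprod{v,x}}\big),
\end{align}
which holds because $\rho_{j,v}\neq0$ forces $\abs{z_j}\leq\abs{\sprod{v,x}}$.

\emph{Indices outside $I$.} Let $u=v/\norm v$ and $L=\frac32\sqrt p$. A non-zero term has $\abs{\sprod{u,x_i}}>2L$. Since $\min(s^2/\tau,s)\leq M\Delta(s)/\tau$ for all $s>0$, \eqref{eq:pointwise} shows that these indices contribute at most $8MB^2/(n\tau)$ to $S_2$, where
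\begin{align*}
B=\sup_{\norm u=1}\Big(\sum_i(\abs{\sprod{u,x_i}}-L)_+^2\Big)^{1/2}=\sup_{\norm u=1,\ \norm\theta\leq1}\Big(\sum_i\theta_i\sprod{u,x_i}-L\norm\theta_1\Big).
\end{align*}
On this index set, $\norm{\theta\otimes u-\theta'\otimes u'}_F^2\leq\norm{\theta-\theta'}^2+\norm{u-u'}^2$. By (T5) we may compare with the process $\sprod{g,u}+\sprod{g',\theta}-L\norm\theta_1$, where $g$ and $g'$ are independent standard Gaussian vectors. This gives
\begin{align*}
\E B\leq\sqrt d+\big(n\,\E(\abs{g'_1}-L)_+^2\big)^{1/2}\lesssim\sqrt d+\sqrt{ne^{-p}} .
\end{align*}
As $B$ is a $1$-Lipschitz function of the data, $\norm{B^2}_{L^r}\lesssim pd+ne^{-p}$. The contribution to $\norm{S_2}_{L^r}$ is hence $\lesssim pMd/(n\tau)+\tau$.

\emph{Indices in $I$, for $\delta=d/n$.} Here $\norm v\leq\tau$, so $\Delta(\norm v)\geq\norm v^2/M$. By \eqref{eq:pointwise}, the contribution is at most $2M/(n\tau)$ times the squared operator norm of the Gaussian matrix $(x_i^\perp)_{i\in I}$. Its $L^r$-norm is $\lesssim pMd/(n\tau)$.

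\emph{Indices in $I$, for $\delta>d/n$.} Here $\Delta(\norm v)\geq\Delta(\delta)/8$. For fixed data and $i\in I$, the quantity $\omega_i\rho_{j,v}(x_i)$ is a function of $\sprod{v,x_i^\perp}$ which vanishes at zero and has Lipschitz constant at most $6\sqrt p\min(1,\delta/\tau)$. Also, $\norm{\sum_{i\in I}\xi_ix_i^\perp}$ has $L^r$-norm $\lesssim\sqrt{pn\delta}\sqrt{pd}$. By contraction, the scale $\delta$ contributes at most a constant times
\begin{align*}
p^{3/2}\sqrt{\frac dn}\cdot\frac{\min(1,\delta/\tau)\,\delta^{3/2}}{\Delta(\delta)} .
\end{align*}
For $\delta\leq\tau$, the last fraction equals $\sqrt\delta/(\delta+\tau/M)$, whose sum over the scales is $O(\sqrt{M/\tau})$. For each of the $O(p)$ scales in $(\tau,2]$, it is at most $\tau^{-1/2}$. The total is $\lesssim p^{5/2}\sqrt{Md/(n\tau)}$.

Since $Md/(n\tau)\leq1$, the three contributions add up to the claimed bound.
\end{proof}

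\subsection{The Lower Bound}

\begin{proof}[Proof of Lemma \ref{lem:flip}]
We may assume that $d$ is large and that all $z_{ij}\neq0$. Fix $(i,j)$. Let $I$ consist of the $\lfloor d/2\rfloor$ indices $m\neq i$ with the smallest $\abs{z_{mj}}$, or of all $m\neq i$ if there are fewer. Let $P$ project onto the orthogonal complement of $w_j$ and the $x_m$, $m\in I$. Define
\begin{align*}
v=-2z_{ij}\frac{Px_i}{\norm{Px_i}^2} .
\end{align*}
Then $v\perp w_j$, $\sprod{w_j+v,x_i}=-z_{ij}$, and $\sprod{v,x_m}=0$ for $m\in I$.

The number of $m$ with $\abs{z_{mj}}\leq d/(8n)$ is binomial with mean at most $d/10$. Given $(z_{mj})_m$, the variable $\norm{Px_i}^2$ is chi-squared with at least $d/2-1$ degrees of freedom, and $\sprod{v,x_m}/\norm v$ is standard normal for $m\notin I\cup\{i\}$. There are at most $d^7$ triples $(i,j,m)$. With probability at least $1-C/d$, we thus have for all $(i,j)$ and all $m\notin I\cup\{i\}$
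\begin{align*}
\norm v\lesssim\frac{\abs{z_{ij}}}{\sqrt d},\qquad\abs{z_{mj}}>\frac d{8n},\qquad\abs{\sprod{v,x_m}}\lesssim\norm v\sqrt{\log d}.
\end{align*}
Under the stated bound on $\abs{z_{ij}}$, the activation patterns of $w_j$ and $w_j+v$ hence differ only at $x_i$.

Let $\lambda$ be a sample certificate. The function $q_\lambda$ is linear near $w_j$, and $\norm u-s_jq_\lambda(u)$ is minimal there, so $\nabla q_\lambda(w_j)=s_jw_j$. It follows that
\begin{align*}
1+s_j\lambda_i\abs{z_{ij}}=s_jq_\lambda(w_j+v)\leq\norm{w_j+v}\leq1+\tfrac12\norm v^2 .
\end{align*}
The bound on $\norm v$ finishes the proof.
\end{proof}

We also need to know that a typical point is close to some teacher hyperplane.

\begin{lem}\label{lem:margin}
For non-empty $J\subseteq[k]$ and $t>0$, we have $\mathbb P(\min_{j\in J}\abs{z_j}>t)\leq2e^{-c\abs Jt}$.
\end{lem}

\begin{proof}
For $t\geq2\kappa$, the event implies $\norm{(z_j)_{j\in J}}>t\sqrt{\abs J}$, and the chi-squared tail bound applies. Let $t<2\kappa$. By (b), $(z_j)_{j\in J}$ has the law of $z'+g/\kappa$, where $g$ is standard Gaussian and $z'$ is an independent centered Gaussian vector with covariance at most $\kappa^2I$. With probability at least $1-e^{-c\abs J}$ we have $\norm{z'}^2\leq4\kappa^2\abs J$, and then $\abs{z'_j}\leq3\kappa$ for at least half of the indices. Given $z'$, each of these indices independently satisfies $\abs{z'_j+g_j/\kappa}\leq t$ with probability at least $ct$. The claim follows after decreasing $c$.
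\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
We may assume that $d$ is large. If the teacher is optimal for part of the data, it is optimal for all of it. We may therefore take $n$ to be the largest admissible integer, so that $n\leq d^3$ and $1/n\leq C/d$. All estimates below hold outside an event of probability $C/d$, and the constants hidden in $\lesssim$ do not depend on the constant $c$ of the theorem.

Suppose that the teacher is a solution. The optimal value of $\mathcal P_{1,2}$ is the gauge at $y$ of the convex hull of the vectors $\pm(\sprod{u,x_i}_+)_i$, $\norm u\leq1$. By the Hahn--Banach theorem, there is a $\lambda$ with $\abs{q_\lambda(u)}\leq\norm u$ and $\sum_ja_jq_\lambda(w_j)=\sum_j\abs{a_j}$. This $\lambda$ is a sample certificate.

Put $k_+=k-k_0$, $k_-=k_0$ and $m_\pm(x)=\min_{s_j=\pm1}\abs{z_j}$, where $m_-$ is used only if $k_0\geq1$. Lemma \ref{lem:margin} gives $\norm{m_\pm}_{L^6}\lesssim1/k_\pm$ and $\max_im_\pm(x_i)\lesssim(\log d)/k_\pm$. By Lemma \ref{lem:flip}, there is a constant $c'$ such that, for either sign,
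\begin{align}\label{eq:entry}
n\leq\frac{c'k_\pm d^{3/2}}{\log^{3/2}d}\quad\Longrightarrow\quad(\pm\lambda_i)_+\lesssim\frac{m_\pm(x_i)}d\ \text{ for all }i .
\end{align}
We will use for a few fixed functions $G$ that, by Chebyshev's inequality, $\sum_i\abs{G(x_i)}\leq2n\norm G_{L^2}$ with probability at least $1-1/n$.

Consider the first claim, with $c$ small. If $d\leq k^3$, then $\log d\leq3\log(ek)$ and $M\leq\sqrt d$, so \eqref{eq:entry} applies with the plus sign. If $d>k^3$, then $n\leq ckd^{7/6}$, and also $n\leq2ck_0d^{4/3}$ when $k_0\geq1$. In that case \eqref{eq:entry} applies with every sign that occurs.

The function $G_+=\sum_{s_j=1}(z_j)_+$ is non-negative, and $\norm{G_+}_{L^4}\lesssim k$. Hence
\begin{align}\label{eq:kd}
\frac k2\leq k_+=\sum_i\lambda_iG_+(x_i)\lesssim\frac nd\norm{m_+G_+}_{L^2}\lesssim\frac nd .
\end{align}
Likewise, $\sum_i(\lambda_i)_+\lesssim n/(kd)$. Averaging $q_\lambda$ over the unit sphere gives $\abs{\sum_i\lambda_i\norm{x_i}}\lesssim\sqrt d$. All $\norm{x_i}$ lie in $[\sqrt d/2,2\sqrt d]$, so with \eqref{eq:kd} we conclude that
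\begin{align*}
\norm\lambda_1\lesssim1+\frac n{kd}\lesssim\frac n{kd}.
\end{align*}

Now let $k_0\geq1$. Let $J$ contain $k_0$ indices of each sign, and put $G=\sum_{j\in J}s_j(z_j)_+$. Then
\begin{align}\label{eq:balanced}
2k_0=\sum_i\lambda_iG(x_i).
\end{align}
The function $G$ is centered and $\kappa\sqrt{2k_0}$-Lipschitz. So there is a $T\lesssim\sqrt{k_0\log(ek)}$ with $\mathbb P(\abs G>T)\leq(ek)^{-12}$. The samples with $\abs{G(x_i)}\leq T$ contribute at most $T\norm\lambda_1$ to \eqref{eq:balanced}. If $d\leq k^3$, then $n\leq k^9$, and with probability at least $1-1/d$ there are no other samples. If $d>k^3$, then \eqref{eq:entry} and H\"older's inequality bound the contribution of the others by a constant times
\begin{align*}
\frac nd\norm{(m_++m_-)G\one\{\abs G>T\}}_{L^2}\lesssim\frac{n\sqrt{k_0}}{k^2d}.
\end{align*}
In both cases $kd\sqrt{k_0}\lesssim n\sqrt{\log(ek)}$. Together with \eqref{eq:kd}, this gives $kd\sqrt{1+k_0}\lesssim n\sqrt{\log(ek)}$ for every $k_0\geq0$, which is impossible for small $c$.

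For the second claim, the hypotheses give $k_\pm\geq k/4$ and $n\leq ckd^{3/2}/\log^{3/2}d$. Thus \eqref{eq:entry} applies with both signs, and \eqref{eq:balanced} yields
\begin{align*}
k\lesssim\frac nd\norm{(m_++m_-)G}_{L^2}\lesssim\frac n{d\sqrt k}.
\end{align*}
This contradicts $n\leq ck^{3/2}d$ for small $c$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AbSt} M.~Abramowitz and I.~Stegun. \emph{Handbook of Mathematical Functions}. National Bureau of Standards, 1964.
\bibitem{AT} R.~Adler and J.~Taylor. \emph{Random Fields and Geometry}. Springer, 2007.
\bibitem{AS} S.~Akiyama and T.~Suzuki. On learnability via gradient method for two-layer ReLU neural networks in teacher-student setting. In \emph{ICML}, 2021.
\bibitem{AKLMS} E.~Araya, G.~Kutyniok, W.~Li, J.~Maly and M.~Singh. Formalizing the intrinsic dimension of objective landscapes by a generalized notion of co-dimension. arXiv:2610.39674, 2026.
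\bibitem{Bach} F.~Bach. Breaking the curse of dimensionality with convex neural networks. \emph{J. Mach. Learn. Res.}, 18, 2017.
\bibitem{CFG} E.~Cand\`es and C.~Fernandez-Granda. Towards a mathematical theory of super-resolution. \emph{Comm. Pure Appl. Math.}, 67, 2014.
\bibitem{CDP} W.-K.~Chen, N.~Dafnis and G.~Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.}, 280, 2015.
\bibitem{Flinth} A.~Flinth. Sparse blind deconvolution and demixing through $\ell_{1,2}$-minimization. \emph{Adv. Comput. Math.}, 44, 2018.
\bibitem{Janson} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{KRT} R.~Kueng, H.~Rauhut and U.~Terstiege. Low rank matrix recovery from rank one measurements. \emph{Appl. Comput. Harmon. Anal.}, 42, 2017.
\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
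\bibitem{LS} S.~Ling and T.~Strohmer. Self-calibration and biconvex compressive sensing. \emph{Inverse Problems}, 31, 2015.
\bibitem{Men} S.~Mendelson. Learning without concentration. \emph{J. ACM}, 62, 2015.
\bibitem{NTS} B.~Neyshabur, R.~Tomioka and N.~Srebro. In search of the real inductive bias: On the role of implicit regularization in deep learning. In \emph{ICLR Workshop}, 2015.
\bibitem{PE} M.~Pilanci and T.~Ergen. Neural networks are convex regularizers: Exact polynomial-time convex optimization formulations for two-layer networks. In \emph{ICML}, 2020.
\bibitem{PKP} C.~Poon, N.~Keriven and G.~Peyr\'e. The geometry of off-the-grid compressed sensing. \emph{Found. Comput. Math.}, 23, 2023.
\bibitem{WHCP} Y.~Wang, Y.~Hua, E.~Cand\`es and M.~Pilanci. Overparameterized ReLU neural networks learn the simplest models: Neural isometry and exact recovery. arXiv:2209.15265, 2022.
\bibitem{ZSJBD} K.~Zhong, Z.~Song, P.~Jain, P.~Bartlett and I.~Dhillon. Recovery guarantees for one-hidden-layer neural networks. In \emph{ICML}, 2017.
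\bibitem{ZG} M.~Zhou and R.~Ge. How does gradient descent learn features: A local analysis for regularized two-layer neural networks. In \emph{NeurIPS}, 2024.
\bibitem{ZGJ} M.~Zhou, R.~Ge and C.~Jin. A local convergence theory for mildly over-parameterized two-layer neural network. In \emph{COLT}, 2021.
\end{thebibliography}

\end{document}
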